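\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{On the reduction to one dimension of the regularity theory for the fractional Schr\"odinger equation with radial data}
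\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study distributional solutions of
$$(-\Delta)^s\psi+V\psi=f\quad\text{on }\Omega\subset\R^N\setminus\{0\},\qquad 0<s\le1,$$
where $V$ and $f$ are radial and locally integrable, and $\psi$ has no symmetry. Suppose that the homogeneous and inhomogeneous equations on the line have solutions $u\neq0$ and $v$ of H\"older class $\al$. We prove that every solution has the form $|x|^{(1-N)/2}(v(|x|)+u(|x|)w(x))$, where $w$ is of class $\al+1$ and is analytic in the angles. For $L^p$ data this gives the optimal modulus of continuity of all solutions and the exponential convergence of their partial wave expansions. We then determine exactly when the regularity theory is one-dimensional: the H\"older exponents in dimensions $N\ge2$ and $1$ agree for every $V\in L^p_\loc$ if and only if $2sp\ge1$ and $(s,p)\neq(1/2,1)$. In all other cases there is a potential for which all one-dimensional solutions and all partial waves are H\"older continuous, while some solution in $H^s(\R^N)$ is unbounded near every point of a sphere.
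\end{abstract}

\section{Introduction}

Many potentials in quantum mechanics are both singular and spherically symmetric. This paper asks how much the symmetry helps in the local regularity theory of the fractional Schr\"odinger equation
\begin{equation}\label{eq:FSE}
(-\Delta)^s\psi+V\psi=f .
\end{equation}
For general $V,f\in L^p_\loc(\R^N)$, the natural H\"older exponent of $\psi$ is $2s-N/p$. Lemm \cite{Lemm} showed that for radial $V$ and $f$ it improves, away from the origin, to the one-dimensional value $2s-1/p$. His theorem concerns $p>\max\{1,1/(2s)\}$ and solutions on all of $\R^N$ which satisfy a weighted integrability condition and involve only finitely many spherical harmonics. He remarks that his bounds cannot be summed over the angular momentum.

The strongest related result that we know is due to Fall \cite[Theorem 1.1]{Fall1}. For $s<1$, it says that solutions in $H^s_\loc$ have H\"older exponent $2s-\beta\ne1$ if the integrals of $|V|$ and $|f|$ over balls of radius $\rho$ are $O(\rho^{N-\beta})$, with $0<\beta<2s$. Away from the origin, a radial $L^p$ function satisfies this Morrey condition with $\beta=1/p$. So for such solutions the exponent $2s-1/p$ follows from \cite{Fall1}, without restriction on the angular momentum.

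Both results use only the size of $V$, and they show that one particular exponent is the same as on the line. The principle behind Lemm's theorem suggests more: \emph{for each radial potential, solutions in $\R^N$ should be exactly as regular as solutions of the equation on the line with the same potential.} We prove a strong form of this statement and find the exact range in which it is true.

\paragraph{Main results.}
Here is an informal account; see Section 3 for the theorems themselves.

Our \textbf{first main result}, Theorem \ref{thm:factor}, only requires $V,f\in L^1_\loc$. If the equations on the line have solutions $u\ne0$ and $v$ of class $\al$, then every distributional solution of \eqref{eq:FSE} factorizes locally as
$$\psi(x)=|x|^{(1-N)/2}\bigl(v(|x|)+u(|x|)\,w(x)\bigr).$$
The function $w$ has \emph{one full derivative more} than $u$ and $v$, and it is analytic in the angles. The hypothesis on $u$ is necessary as soon as the homogeneous equation in $\R^N$ has one non-vanishing solution of class $\al$.

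Theorem \ref{thm:Lp} is the \textbf{application to $L^p$ data}. It extends Lemm's theorem to all distributional solutions on open sets and to $p=1$, and it replaces the logarithmic losses at the endpoints by the optimal ones. It also shows that the H\"older norms of the partial waves decay exponentially.

Our \textbf{second main result}, Theorem \ref{thm:range}, compares the sets of H\"older exponents in dimensions $N$ and $1$. They agree for all $V\in L^p_\loc$ precisely when $2sp\ge1$ and $(s,p)\ne(1/2,1)$. In particular, the principle holds for \emph{every} locally integrable radial potential when $s>1/2$, and it fails for $\sqrt{-\Delta}$. When it fails, even boundedness can be lost in the sum over angular momenta.

\paragraph{The case $s=1$ and the methods.}
Let $-u''+Vu=0$ and $u\neq0$. Put $\kappa=(N-1)/2$ and $h=|x|^{-\kappa}u(|x|)$. If $-\Delta\psi+V\psi=0$, then $w=\psi/h$ formally solves
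$$\operatorname{div}(h^2\nabla w)=\kappa(\kappa-1)|x|^{-2}h^2w .$$
The potential has disappeared, and Schauder theory makes $w$ one derivative better than $h$. This mechanism is familiar from the Jastrow factors of \cite{FHHS} and from the higher order boundary Harnack inequality \cite{DS}. Its non local counterpart starts from the ground state representation \cite{FLS}. General estimates for the resulting equations, such as the gradient bound in \cite[Theorem 4.3]{Fall2}, are limited by the order $2s$. To gain a full derivative for every $s$, we use that the coefficient is a product $h(x)h(y)$.

We also borrow Silvestre's localization \cite{Silvestre}, a truncation argument in the spirit of Brezis and Browder \cite{BB}, Bony's decomposition of products \cite{Bony}, and the device of proving analyticity through a family of changes of variables \cite{Angenent,Hunziker}. The counterexample consists of thin wells which act like point interactions; see \cite{MS} for such limits of a single well.

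\subsection*{Organization of the paper}
\textbf{Section 2} collects definitions and tools, and \textbf{Section 3} contains the statements. Theorems \ref{thm:factor}, \ref{thm:Lp} and \ref{thm:range} are proved in \textbf{Sections 4, 5 and 6}, respectively. Two short proofs are left to the appendices.

\section{Preliminaries}

\subsection{Definitions}

\paragraph{The fractional Laplacian.}
Let $0<s\le1$ and $d\ge1$. We write $L=L_d$ for $(-\Delta)^s$ on $\R^d$. For $s<1$,
$$L\vp(x)=\mathrm{P.V.}\int(\vp(x)-\vp(y))K(x-y)\dd y,\qquad K(x)=C_{d,s}|x|^{-d-2s}.$$
A fundamental solution of $L_1$ is $k(t)=c_s|t|^{2s-1}$ for $s\ne1/2$, and $k(t)=-\pi^{-1}\log|t|$ for $s=1/2$. Here $c_s>0$ if $s<1/2$. For $1\le p\le\infty$ and $\al=2s-1/p>0$, we set
$$
\varpi(\delta)=\begin{cases}\delta^\al,&\al<1,\\ \delta\,|\log\delta|^{1-1/p},&\al=1,\\ \delta^{\al-1},&\al>1.\end{cases}
$$
Scaling and the mean value theorem give, for $0<\delta<1/4$,
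\begin{equation}\label{eq:kmod}
\|k(\cdot+\delta)-k\|_{L^{p'}(-1,1)}\asymp\varpi(\delta)\quad(\al\le1),\qquad
\|k'(\cdot+\delta)-k'\|_{L^{p'}(-1,1)}\asymp\varpi(\delta)\quad(\al>1).
\end{equation}

\paragraph{Function spaces.}
Let $1=\sum_{j\ge0}\Delta_j$ be a radial Littlewood--Paley decomposition, with $\Delta_j$ localizing to $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge1$. The Besov space $B^\beta_q=B^\beta_{q,\infty}$ has the norm $\sup_j2^{j\beta}\|\Delta_jg\|_{L^q}$, and $\La^\beta=B^\beta_\infty$. For non-integer $\beta>0$, $\La^\beta$ is the usual H\"older space, and for integer $\beta>0$ it is the Zygmund class.

We use the following standard properties \cite{BCD,Triebel}. One has $B^\beta_q\subset B^{\beta-d/q+d/\tilde q}_{\tilde q}$ for $\tilde q\ge q$. For $0<\beta<1$, a function $g\in L^q$ is in $B_q^\beta$ if and only if $\|g(\cdot+z)-g\|_{L^q}\le C|z|^\beta$. For $\beta>0$, $\La^\beta$ is an algebra, and the bound $\|\Delta_jg\|_{L^q(B)}\le C2^{-j\beta}$ on a ball $B$ implies $g\in B^\beta_{q,\loc}(B)$, with a corresponding estimate.

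\paragraph{Conventions.}
Functions are complex-valued, and radial functions are identified with their profiles on $\R_+=(0,\infty)$. We write $x=r\omega$ with $\omega\in\Sph^{N-1}$, and $\kappa=(N-1)/2$. The symbol $Y_l$ denotes a spherical harmonic of degree $l$. A cutoff is a function in $C_0^\infty$ with values in $[0,1]$. ``Near'' a set means ``in some neighborhood of'' that set.

\subsection{Distributional solutions}

We use the notion of solution from \cite{Lemm}. Let $\cL^1_s=L^1(\R^d;(1+|x|)^{-d-2s}\dd x)$.

\begin{defn}
Let $\Omega\subset\R^d$ be open and $f\in L^1_\loc(\Omega)$. A \emph{solution} of \eqref{eq:FSE} on $\Omega$ is a function $\psi\in\cL^1_s$ such that $V\psi\in L^1_\loc(\Omega)$ and $\int\psi L\vp+\int V\psi\vp=\int f\vp$ for all $\vp\in C_0^\infty(\Omega)$.
\end{defn}

For $s=1$ the condition at infinity plays no role, since $\psi$ can be cut off. Locally, $L$ is an elliptic pseudodifferential operator of order $2s$, and its kernel is real analytic off the diagonal. This has three standard consequences for $\psi\in\cL^1_s$; see \cite{Triebel} for the mapping properties.
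\begin{enumerate}[label=(P\arabic*)]
\item $L\psi$ is real analytic outside the support of $\psi$.
\item If $L\psi\in B^\beta_{q,\loc}(\Omega)$, then $\psi\in B^{\beta+2s}_{q,\loc}(\Omega)$. Recall that $L^q\subset B^0_q$.
\item If $\psi\in\La^\al_\loc(\Omega)$ and $\zeta\in C_0^\infty(\Omega)$, then $[L,\zeta]\psi\in\La^{\al+1-2s}_\loc(\R^d)$.
\end{enumerate}

For $s<1$, let $\cW$ be the union of the spaces $B_1^\beta$ with $\beta>\max\{0,2s-1\}$, and put
$$\cC(g,\vp)(x)=\frac12\int(g(x)-g(y))(\vp(x)-\vp(y))K(x-y)\dd y .$$
For $s=1$, let $\cW=W^{1,1}$ and $\cC(g,\vp)=\nabla g\cdot\nabla\vp$. The class $\cW$ contains $B_1^{2s}$, $W^{1,1}$ and the compactly supported functions in $H^s$. If $g\in\cW$ and $\vp\in C_0^\infty$, then the integrand above lies in $L^1(\R^{2d})$, and mollifying $g$ gives the Leibniz rule
\begin{equation}\label{eq:leibniz}
L(g\vp)=gL\vp+\vp Lg-2\,\cC(g,\vp).
\end{equation}
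It persists if a constant is added to $g$. Together with (P1) and (P2), it yields:
\begin{enumerate}[label=(P4)]
\item If $L\psi\in L^1_\loc(\Omega)$ and $\zeta\in C_0^\infty(\Omega)$, then $L(\zeta\psi)\in L^1(\R^d)$.
\end{enumerate}

The next lemma is proved in Appendix \ref{app:duality}.

\begin{lm}\label{lm:duality}
Let $\psi\in L^1(\R^d)$ have compact support, and let $g$ be bounded and uniformly continuous. If $L\psi$, $Lg$ and $\psi Lg$ belong to $L^1(\R^d)$, then $\int gL\psi=\int\psi Lg$.
\end{lm}

\subsection{The fractional Laplacian on partial waves}

For $m\ge0$, let
$$\Theta_m(\xi)=2^{2s}\left|\frac{\Gamma\bigl(\frac{m+1+s+i\xi}2\bigr)}{\Gamma\bigl(\frac{m+1-s+i\xi}2\bigr)}\right|^2 .$$
For $s<1$, let $G_m$ be the convolution kernel of $\Theta_m(D)^{-1}$ on $\R$. The following diagonalization is known; see \cite{Yafaev} and \cite[Theorem 1.1]{DG}. For $s=1$ it is elementary.

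\begin{prop}\label{prop:mellin}
Let $N\ge2$ and $m=l+N/2-1$, and let $g\in L^1(\R)$ have compact support. Then
$$L_N\bigl(r^{s-N/2}g(\log r)Y_l\bigr)=r^{-s-N/2}(\Theta_m(D)g)(\log r)\,Y_l\quad\text{on }\R^N\setminus\{0\}.$$
For $s<1$, the Riesz potential $L_N^{-1}$ maps $r^{-s-N/2}g(\log r)Y_l$ to $r^{s-N/2}(G_m*g)(\log r)Y_l$.
\end{prop}

Stirling's formula gives $\Gamma(z+\frac{1+s}2)/\Gamma(z+\frac{1-s}2)=z^s(1+O(z^{-2}))$ as $z\to\infty$ in $|\arg z|\le3\pi/4$. Hence
\begin{equation}\label{eq:stirling}
\Theta_m(\xi)=(m^2+\xi^2)^s\bigl(1+O((m^2+\xi^2)^{-1})\bigr),\qquad m^2+\xi^2\ge1,
\end{equation}
and the expansion may be differentiated. In particular, for fixed $m$, the operator $\Theta_m(D)-L_1$ is locally of order $2s-2$.

\begin{lm}\label{lm:compare}
Let $N\ge1$ and $\al>0$, and let $u\in\La^\al(\R)$ have compact support in $\R_+$. Then
$$r^\kappa L_N(r^{-\kappa}u)-L_1u\in\La_\loc^{\al+2-2s}(\R_+).$$
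\end{lm}

\begin{proof}
For $N=1$ the first term is $L_1$ applied to the even extension of $u$. For $N=3$ it is $L_1$ applied to the odd extension, because the radial Fourier transform on $\R^3$ is a sine transform. In both cases the claim follows from (P1). For general $N\ge2$, write $u=r^{s-1/2}g(\log r)$. The first term is then $r^{-s-1/2}(\Theta_{N/2-1}(D)g)(\log r)$. We compare it with the case $N=3$, using that $\Theta_{N/2-1}-\Theta_{1/2}$ is a symbol of order $2s-2$.
\end{proof}

Section 6 needs some bounds on $G_m$ for $s\le1/2$. By Euler's Beta integral,
$$G_m(t)=\int_0^\infty\theta_m(\tau)\theta_m(\tau+|t|)\dd\tau,\qquad\theta_m(\tau)=\frac{e^{-m\tau}(\sinh\tau)^{s-1}}{\Gamma(s)}.$$
So $G_m$ is positive and even, and it decreases in both $|t|$ and $m$. From $\theta_m\le Ce^{-m\tau}\tau^{s-1}$ and $|\theta_m'|\le C\tau^{s-2}$ we get, with $C$ independent of $m$,
\begin{equation}\label{eq:G}
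|G_m'(t)|\le C|t|^{2s-2},\qquad G_m(t)\le Cm^{-s}|t|^{s-1},\qquad G_m(t)\le C|t|^{2s-1}\ \text{ if }s<1/2.
\end{equation}

\section{Main results}

Throughout, $0<s\le1$, and $V$ and $f$ are radial.

\subsection{Factorization through the one-dimensional equation}

\begin{thm}\label{thm:factor}
Let $N\ge1$, $\al>0$ and $x_0\in\R^N$ with $r_0=|x_0|>0$. Let $V$ and $f$ be integrable near $r_0$. Suppose that near $r_0$ there are solutions $u,v$ of class $\La^\al$ to
\begin{equation}\label{eq:1D}
L_1u+Vu=0,\quad u(r_0)\ne0,\qquad\qquad L_1v+Vv=r^\kappa f .
\end{equation}
Let $\psi$ be any solution of \eqref{eq:FSE} near $x_0$. Then:
\begin{enumerate}[label=(\Roman*)]
\item Near $x_0$ we have
$$\psi(x)=|x|^{-\kappa}\bigl(v(|x|)+u(|x|)w(x)\bigr)\qquad\text{with }w\in\La^{\al+1}.$$
In particular, $\psi$ is of class $\La^\al$ near $x_0$.
\item For cutoffs $\zeta$ supported close to $x_0$, the map $R\mapsto\zeta\cdot(w\circ R)$ is real analytic near the identity of $SO(N)$, with values in $\La^{\al+1}(\R^N)$.
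\end{enumerate}
Moreover, for any $V$ that is integrable near $r_0$:
\begin{enumerate}[label=(III)]
\item A function $u$ as above exists if and only if $L_N\psi+V\psi=0$ has a solution of class $\La^\al$ near $x_0$ with $\psi(x_0)\ne0$.
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}[label=(\roman*)]
\item No Morrey, Kato or form bound is imposed on $|V|$. Every non-vanishing $u\in\La^\al$ with $L_1u\in L^1_\loc$ occurs, namely for $V=-L_1u/u$. If $f=0$, one takes $v=0$.
\item The exponent $\al+1$ cannot be raised in general. For $s=1$, $N=3$ and $f=v=0$, the function $w=\int_{r_0}^{|x|}u^{-2}\dd r$ gives a solution.
\end{enumerate}
\end{rmk}

\paragraph{Proof strategy.}
\begin{itemize}
\item By Lemma \ref{lm:compare}, $h=r^{-\kappa}u$ solves the homogeneous equation in $\R^N$ up to a regular error. Division by $h$ removes $V$.
\item A bootstrap in divergence form gives $w$ enough regularity to pass to non-divergence form. A second bootstrap then reaches $\al+1$.
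\item A rotation by a position-dependent angle leaves all rough coefficients unchanged. We continue it analytically in the angle.
\end{itemize}

\subsection{All solutions for $L^p$ data}

\begin{thm}\label{thm:Lp}
Let $N\ge1$, $1\le p\le\infty$ and $\al=2s-1/p>0$. Let $\Omega\subset\R^N\setminus\{0\}$ be open, let $V,f\in L^p_\loc(\Omega)$, and let $\psi$ be any solution of \eqref{eq:FSE} on $\Omega$. Then:
\begin{enumerate}[label=(\Roman*)]
\item Theorem \ref{thm:factor} applies at every point of $\Omega$. In particular, $\psi\in\La^\al_\loc(\Omega)$.
\item The function $\psi$ (if $\al\le1$) or $\nabla\psi$ (if $\al>1$) locally has the modulus of continuity $C\varpi$.
\item Let $N\ge2$, let $\Omega$ be an annulus centered at the origin, and let $\psi_l$ be the projection of $\psi$ onto the spherical harmonics of degree $l$. For each radial $\zeta\in C_0^\infty(\Omega)$ there are $C,c>0$ such that $\|\zeta\psi_l\|_{\La^\al}\le Ce^{-cl}$ for all $l$.
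\end{enumerate}
\end{thm}

\begin{rmk}
For $\al=1$, statement (II) lowers the power of the logarithm in \cite{Lemm} from $1$ to $1-1/p$, the power known from the Brezis--Wainger inequality \cite{BW,GS}. For $\al=2$ it removes the logarithm. For $s<1$, $p<\infty$, $\al\ne1$ and $\psi\in H^s_\loc$, statement (II) is contained in \cite{Fall1}, as explained in the introduction.
\end{rmk}

\begin{prop}[Optimality]\label{prop:optimal}
In Theorem \ref{thm:Lp}(II), $\varpi$ cannot be replaced by any modulus $\tilde\varpi=o(\varpi)$, even for $V=0$.
\end{prop}

\subsection{The exact range of the dimensional reduction}

Let $\cA_d(V,r_0)$ be the set of $\al>0$ with the following property: every solution of $L_d\psi+V\psi=0$ near the point $x_0=(r_0,0,\dots,0)\in\R^d$ is of class $\La^\al$ near $x_0$.

\begin{thm}\label{thm:range}
Let $N\ge2$ and $1\le p\le\infty$. The equality
$$\cA_N(V,r_0)=\cA_1(V,r_0)$$
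holds for all $V\in L^p_\loc(\R_+)$ and $r_0>0$ if and only if $2sp\ge1$ and $(s,p)\ne(1/2,1)$. More precisely:
\begin{enumerate}[label=(\Roman*)]
\item If $2sp>1$, or if $2sp=1$ and $p>1$, then the equality holds.
\item Let $s\le1/2$. There is a potential $V\le0$, compactly supported in $\R_+$, which lies in $L^1$ and in $L^p$ for all $1\le p<1/(2s)$, and has the following properties.
\begin{enumerate}
\item[(II.A)] Every solution on the line near $r=1$, and every solution of the form $\Psi(r)Y_l(\omega)$ near the unit sphere, is of class $\La^\al$ there for all $\al<s$.
\item[(II.B)] There is a solution $\psi\in H^s(\R^N)$ of $L\psi+V\psi=0$ on $\R^N$ which is essentially unbounded in every neighborhood of every point of the unit sphere.
\end{enumerate}
Thus $\cA_1(V,1)\supset(0,s)$, whereas $\cA_N(V,1)=\emptyset$.
\end{enumerate}
\end{thm}

\begin{rmk}
Statement (II) shows that the condition $u(r_0)\ne0$ in Theorem \ref{thm:factor} cannot be replaced by the H\"older continuity of all solutions on the line. It also shows that the summation over $l$ raised in \cite{Lemm} is a real obstruction outside the range in (I).
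\end{rmk}

\paragraph{Proof strategy.}
For (I), we find a non-vanishing solution and apply Theorem \ref{thm:factor}. For (II), we place pairs of thin wells at $\log r=\pm t_j$, where $t_j\to0$ rapidly. Each pair screens the region between its two wells, which forces every partial wave to vanish on the sphere at a power rate. Each pair also carries an odd bound state. A small adjustment of the depths puts this state at energy zero for an angular momentum $l_j\asymp1/t_j$.

\section{Proof of Theorem \ref{thm:factor}}

By (P2), solutions on the line are locally in $B_1^{2s}\subset\La^{2s-1}$. Whenever $u$ and $v$ are given, we may therefore assume
\begin{equation}\label{eq:alpha}
\al>0,\qquad\al\ge2s-1 .
\end{equation}

\subsection{Removing the potential}

Assume \eqref{eq:alpha}. We call $h\in\La^\al(\R^d)$ \emph{admissible} if $h-1$ has compact support, $|h-1|\le1/4$ and $Lh\in L^1(\R^d)$. Then $h-1\in B_1^{2s}$. Also $h-1\in H^s$, because its mollifications $g$ satisfy $\int\bar gLg\le\|Lh\|_{L^1}$.

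Admissible functions arise as follows. Suppose that $g\in\cL^1_s$ equals $1$ on a compact set, near which $g\in\La^\al$ and $Lg\in L^1$. Let $\chi$ be a cutoff which equals $1$ near that set and is supported close to it. By (P4),
\begin{equation}\label{eq:makeh}
h=1+\chi(g-1)
\end{equation}
is admissible, and by (P1), $Lh-Lg$ is smooth near the set.

For admissible $h$ we define
$$\cE_h(w,\vp)=\frac12\iint h(x)h(y)(w(x)-w(y))(\vp(x)-\vp(y))K(x-y)\dd x\dd y$$
if $s<1$, and $\cE_h(w,\vp)=\int h^2\nabla w\cdot\nabla\vp$ if $s=1$. Let $H_0^s(B)$ be the closure of $C_0^\infty(B)$ in $H^s(\R^d)$. Since $\operatorname{Re}h(x)h(y)\ge1/4$, for a ball $B$ of radius $\rho$ we have
\begin{equation}\label{eq:coercive}
\operatorname{Re}\cE_h(z,\bar z)\ge\tfrac14\cE_1(z,\bar z)\ge c\rho^{-2s}\|z\|_{L^2}^2,\qquad z\in H^s_0(B).
\end{equation}

\begin{lm}\label{lm:transform}
Let $h$ be admissible, radial and equal to $1$ near the origin. Let $\psi\in L^1(\R^d)$ have compact support, with $L\psi\in L^1(\R^d)$. Suppose that $Lh+Vh=E$ and $L\psi+V\psi=F$ on a ball $B$, where $E$ and $F$ are bounded. Then $w=\psi/h$ belongs to $\cW$, and
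\begin{equation}\label{eq:weak}
\cE_h(w,\vp)=\int h(F-Ew)\vp\qquad\text{for all }\vp\in C_0^\infty(B).
\end{equation}
\end{lm}

\begin{proof}
We have $\psi\in B_1^{2s}$. If $s\le1/2$, then $w\in B_1^\beta$ for small $\beta>0$, because $1/h$ is H\"older continuous. If $s>1/2$, then $\psi$ and $h-1$ lie in $W^{1,1}$. The integrals of $|\psi|$ over the spheres $|x|=r$ are therefore uniformly bounded, and $h'\in L^1(\R_+;\dd r)$. Hence $\psi\nabla h\in L^1$ and $w\in W^{1,1}$. In both cases $w\in\cW$.

The identity
$$\psi(x)(h(x)-h(y))=h(x)(\psi(x)-\psi(y))-h(x)h(y)(w(x)-w(y)),$$
or $\psi\nabla h=h\nabla\psi-h^2\nabla w$ if $s=1$, shows that $\psi\,\cC(h,\vp)\in L^1$ and
$$\cE_h(w,\vp)=\int h\,\cC(\psi,\vp)-\int\psi\,\cC(h,\vp).$$
Moreover $\vp\psi Lh=\vp(E\psi-hV\psi)\in L^1$. So Lemma \ref{lm:duality} applies to the pairs $(\psi,h\vp)$ and $(\psi\vp,h)$. With \eqref{eq:leibniz}, it gives
\begin{align*}
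\int h\vp L\psi&=\int\psi\bigl(hL\vp+\vp Lh-2\,\cC(h,\vp)\bigr),\\
\int\psi\vp Lh&=\int h\bigl(\psi L\vp+\vp L\psi-2\,\cC(\psi,\vp)\bigr).
\end{align*}
Subtracting, we obtain $\cE_h(w,\vp)=\int\vp(hL\psi-\psi Lh)=\int\vp(hF-\psi E)$.
\end{proof}

\subsection{Gaining one derivative by a bootstrap argument}

No symmetry is needed in this subsection.

\begin{prop}\label{prop:boot}
Let $h$ be admissible, and let $E,F\in\La^\gamma(\R^d)$ with $\gamma>0$ and $\gamma\ge\al+1-2s$. Let $w\in\cW$ have compact support and satisfy \eqref{eq:weak}. Then $w\in\La_\loc^{\al+1}(B)$ and
\begin{equation}\label{eq:strong}
L(hw)-wLh=F-Ew\quad\text{on }B.
\end{equation}
If $w\in H^s(\R^d)$ and $\zeta\in C_0^\infty(B)$, then
\begin{equation}\label{eq:apriori}
\|\zeta w\|_{\La^{\al+1}}\le C\bigl(\|w\|_{H^s}+\|F\|_{\La^\gamma}\bigr),
\end{equation}
where $C$ depends on $h$ and $E$ only through upper bounds for $\|h\|_{\La^\al}$ and $\|E\|_{\La^\gamma}$.
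\end{prop}

\begin{proof}
Let $\zeta$ be a cutoff. In the interior of $\{\zeta=1\}$, replacing $w$ by $\zeta w$ changes $F$ into $F-L((1-\zeta)hw)$, both in \eqref{eq:weak} and in \eqref{eq:strong}. The new term is smooth, with derivatives locally bounded by $C\|w\|_{\cL_s^1}$. After shrinking $B$, we may therefore assume at each step that the regularity proved so far holds on $\R^d$. There are finitely many steps, and the bounds in them combine to give \eqref{eq:apriori}.

For $j\ge5$, let $Q_j=2^{2sj}|D|^{-2s}\Delta_j$. This is convolution with $\phi_j=2^{jd}\phi(2^j\cdot)$ for a radial Schwartz function $\phi$. Below, $B'\Subset B$ is a ball and $0<\eps<\min\{\al,2s,1\}$.

\medskip
\emph{Step 1: divergence form.} Let $s<1$. Suppose that $w\in B_q^\beta$, where $\max\{0,2s-1\}<\beta<1$ and $\beta+\eps<2s$. Put $\phi_j^z=\phi_j(\cdot-z)$. Choose $\chi\in C_0^\infty(B)$ equal to $1$ near $\overline{B'}$. For $z\in B'$, the functions $(1-\chi)\phi_j^z$ are uniformly bounded in $C^1$, and \eqref{eq:weak} applies to $\chi\phi_j^z$. Hence $z\mapsto\cE_h(w,\phi_j^z)$ is bounded in $L^q(B')$, uniformly in $j$.

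On the other hand, $\cE_1(w,\phi_j^z)=2^{2sj}\Delta_jw(z)$. We translate both integration variables by $z$ and use Minkowski's inequality to get
\begin{align*}
\bigl\|\cE_h(w,\phi_j^z)-h(z)^2\cE_1(w,\phi^z_j)\bigr\|_{L^q(\dd z)}
&\le C\iint(|x|+|y|)^\eps\,\frac{|\phi_j(x)-\phi_j(y)|}{|x-y|^{d+2s-\beta}}\dd x\dd y\\
&=C'\,2^{j(2s-\beta-\eps)}.
\end{align*}
The integral converges because $\beta+1>2s>\beta+\eps$. Thus $w\in B^{\beta+\eps}_{q,\loc}(B)$. For $s=1$ and $w\in W^{1,q}$, the bound is $C\int|x|^\eps|\nabla\phi_j|=C'2^{j(1-\eps)}$, and we get $w\in B^{1+\eps}_{q,\loc}(B)$.

We start from $q=1$, with fixed $\beta$ and $\eps$. By the Besov embedding, each application lowers $1/q$ by $\eps/(2d)$, until $q=\infty$. After that we increase $\beta$. We reach $\La^\beta_\loc$ for every $\beta<2s$ if $s\le1/2$, and for some $\beta>1$ if $s>1/2$. In view of \eqref{eq:alpha}, we may now assume
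\begin{equation}\label{eq:beta}
w\in\La^\beta(\R^d),\qquad\beta>\max\{s,2s-\al\},\qquad\beta\ne1.
\end{equation}

\emph{Step 2: non-divergence form.} Now $w$ and $h-1$ are continuous functions in $H^s$. By density, \eqref{eq:weak} holds with $\vp/h$ in place of $\vp$. Expanding the integrands shows that
$$\cE_h(w,\vp/h)=\cE_1(hw,\vp)-\cE_1(h,w\vp).$$
The last form equals $\int w\vp Lh$, as one sees by mollifying $w\vp$. This proves \eqref{eq:strong}.

\medskip
\emph{Step 3: commutators.} Let $P_j$ be either $\Delta_j$ or $Q_j$. Put $S_j=\sum_{n\le j-4}\Delta_n$ and $\tilde\Delta_n=\sum_{|i-n|\le2}\Delta_i$. For $g\in\La^\lambda$ with $\lambda+\beta>0$, we claim that
\begin{equation}\label{eq:comm}
[P_j,w]g=P_j(\tilde\Delta_jw\;S_jg)+O\bigl(2^{-j(\lambda+\min\{\beta,1\})}\bigr)
\end{equation}
uniformly on $\R^d$. Indeed, by the frequency supports, $[P_j,w]S_jg$ is the first term on the right. For $|n-j|\le3$, the kernel of the commutator gives $[P_j,w]\Delta_ng=O(2^{-j\min\{\beta,1\}}2^{-n\lambda})$. For $n\ge j+4$, we have $[P_j,w]\Delta_ng=P_j(\tilde\Delta_nw\,\Delta_ng)=O(2^{-n(\lambda+\beta)})$, which can be summed over $n$.

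Since $Q_jL=2^{2sj}\Delta_j$, we have
$$Q_j\bigl(L(hw)-wLh\bigr)=2^{2sj}[\Delta_j,w]h-[Q_j,w]Lh .$$
By \eqref{eq:strong} and the rapid decay of $\phi$, the left side is $O(2^{-j\min\{\beta,\gamma\}})$ on $B'$. On the right side we apply \eqref{eq:comm} to $h\in\La^\al$ and to $Lh\in\La^{\al-2s}$. The bounds $|S_jh(y)-h(z)|\le C(|y-z|+2^{-j})^\eps$ and $\|S_jLh\|_\infty\le C2^{j(2s-\eps)}$ give
$$\Delta_j(\tilde\Delta_jw\;S_jh)=h\Delta_jw+O(2^{-j(\beta+\eps)}),\qquad Q_j(\tilde\Delta_jw\;S_jLh)=O(2^{j(2s-\beta-\eps)}).$$
Recall that $\eps<\min\{\al,2s\}$ and $\gamma+2s\ge\al+1$. We conclude that
$$|\Delta_jw|\le C\bigl(2^{-j(\beta+\eps)}+2^{-j(\al+1)}\bigr)\quad\text{on }B'.$$
So $\beta$ in \eqref{eq:beta} improves to $\min\{\beta+\eps,\al+1\}$. Finitely many repetitions, arranged to avoid $\beta=1$, finish the proof.
\end{proof}

\subsection{Factorization and analyticity}

\begin{proof}[Proof of statement (I)]
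Normalize $u(r_0)=r_0^\kappa$, and multiply $u$ and $v$ by a cutoff around $r_0$. Near $r_0$, this adds only smooth terms to \eqref{eq:1D}. Let $\gamma=\al+2-2s$. Define $h$ by \eqref{eq:makeh}, with $g=r^{-\kappa}u$ and with a radial $\chi$ equal to $1$ near the sphere $|x|=r_0$. By Lemma \ref{lm:compare}, $h$ is admissible and
\begin{equation}\label{eq:hE}
Lh+Vh=E\quad\text{near this sphere},
\end{equation}
where $E\in\La^\gamma(\R^N)$ is radial.

Let $\psi_0=\zeta_0(\psi-r^{-\kappa}v)$, where $\zeta_0$ is a cutoff with small support that equals $1$ near $x_0$. By (P4), $L\psi_0\in L^1(\R^N)$. By Lemma \ref{lm:compare} and (P1),
$$L\psi_0+V\psi_0=F+H\quad\text{near }x_0,$$
where $F\in\La^\gamma(\R^N)$ is radial and $H$ is real analytic near $x_0$. Lemma \ref{lm:transform} and Proposition \ref{prop:boot} show that $w=\psi_0/h$ is of class $\La^{\al+1}$ near $x_0$.
\end{proof}

\begin{proof}[Proof of statement (II)]
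After shrinking the support of $\zeta_0$, we have $w\in H^s(\R^N)$. Take balls $B''\Subset B'\Subset B$ around $x_0$, with $B$ small, and a cutoff $\eta\in C_0^\infty(B)$ equal to $1$ on $B'$. For a small antisymmetric matrix $\lambda$, put
$$\Phi_\lambda(x)=e^{\eta(x)\lambda}x,\qquad J_\lambda=\det D\Phi_\lambda,\qquad K_\lambda(x,y)=K(\Phi_\lambda(x)-\Phi_\lambda(y))J_\lambda(x)J_\lambda(y).$$
Let $\cE_h^\lambda$ be the form $\cE_h$ with $K$ replaced by $K_\lambda$. If $s=1$, insert instead the coefficient matrix $J_\lambda(D\Phi_\lambda^TD\Phi_\lambda)^{-1}$.

For real $\lambda$, the map $\Phi_\lambda$ is a diffeomorphism which preserves $B$ and $|x|$. It therefore leaves $h$, $E$ and $F$ unchanged. A change of variables in \eqref{eq:weak} shows that $w_\lambda=w\circ\Phi_\lambda\in w+H_0^s(B)$ solves
\begin{equation}\label{eq:lambda}
\cB_\lambda(w_\lambda,\vp):=\cE_h^\lambda(w_\lambda,\vp)+\int hEJ_\lambda w_\lambda\vp=\int h(F+H\circ\Phi_\lambda)J_\lambda\vp,\qquad\vp\in H_0^s(B).
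\end{equation}

Now let $\lambda$ be complex, and read $|z|^2$ as $z\cdot z$ in the definition of $K$. The map $\Phi_\lambda-\mathrm{id}$ is $O(|\lambda|)$ in $C^1$. Hence $K_\lambda(x,y)/K(x-y)$ is holomorphic in $\lambda$ and equals $1+O(|\lambda|)$, uniformly in $x\neq y$. The function $H\circ\Phi_\lambda$ is holomorphic in $\lambda$ as well. Since $B$ is small, $\cB_0$ is coercive on $H_0^s(B)$ by \eqref{eq:coercive}. By the Lax--Milgram lemma and a Neumann series, \eqref{eq:lambda} has a unique solution $w_\lambda\in w+H_0^s(B)$ for small complex $\lambda$, and $\lambda\mapsto w_\lambda\in H^s$ is holomorphic.

On $B'$, the map $\Phi_\lambda$ is the complex orthogonal matrix $e^\lambda$. Thus $J_\lambda=1$ on $B'$ and $K_\lambda(x,y)=K(x-y)$ on $B'\times B'$. For $\vp\in C_0^\infty(B'')$, it follows that
$$(\cE_h^\lambda-\cE_h)(w_\lambda,\vp)=\int h(x)\vp(x)\int_{\R^N\setminus B'}h(y)(w_\lambda(x)-w_\lambda(y))\bigl(K_\lambda(x,y)-K(x-y)\bigr)\dd y\dd x .$$
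For $s=1$ this difference is zero. So $w_\lambda$ satisfies \eqref{eq:weak} on $B''$, with $E$ and $F$ modified by smooth functions whose derivatives are bounded uniformly in $\lambda$. By \eqref{eq:apriori}, $\zeta w_\lambda$ is uniformly bounded in $\La^{\al+1}$ for $\zeta\in C_0^\infty(B'')$. Cauchy's estimates for the scalar functions $\lambda\mapsto\Delta_j(\zeta w_\lambda)(x)$ now show that the Taylor series of $\zeta w_\lambda$ converges in $\La^{\al+1}$. For real $\lambda$ we have $\zeta w_\lambda=\zeta\cdot(w\circ e^\lambda)$, which proves the claim.
\end{proof}

\subsection{Necessity of the hypothesis}

\begin{lm}\label{lm:correct}
Let $h$ be admissible on $\R^d$, and let $Lh+Vh=E$ near $x_0$, with $E$ as in Proposition \ref{prop:boot}. Then $L\psi+V\psi=0$ has a solution of class $\La^\al$ near $x_0$ with $\psi(x_0)\ne0$.
\end{lm}

\begin{proof}
Translate $x_0$ to $0$, and replace $h,V,E$ by $h(\rho\,\cdot)$, $\rho^{2s}V(\rho\,\cdot)$, $\rho^{2s}E(\rho\,\cdot)$. For small $\rho$ the equation holds on the unit ball $B$. The norm $\|h\|_{\La^\al}$ stays bounded, and $\|E\|_{\La^\gamma}=O(\rho^{2s})$. By \eqref{eq:coercive} and the Lax--Milgram lemma, \eqref{eq:weak} with $F=-E$ has a solution $z\in H_0^s(B)$ of norm $O(\rho^{2s})$. By \eqref{eq:apriori}, $z(0)=O(\rho^{2s})$. By \eqref{eq:strong}, the function $\psi=h(1+z)$ satisfies $L\psi=(1+z)(Lh-E)=-V\psi$ on $B$.
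\end{proof}

\begin{proof}[Proof of statement (III)]
If $u$ exists, apply Lemma \ref{lm:correct} to \eqref{eq:hE}.

Conversely, let $\psi$ be given. If $\al\le2s-1$, then $u$ is provided by Lemma \ref{lm:1D} below with $p=1$; its proof does not use this section. So let $\gamma=\al+1-2s>0$. Take a cutoff $\zeta$ with small support and $\zeta(x_0)=1$. The spherical mean $\Psi$ of $\zeta\psi$ lies in $\La^\al$, and $\Psi(r_0)\ne0$. Spherical means commute with $L$ and with $V$. Hence $L\Psi+V\Psi$ is the spherical mean of $[L,\zeta]\psi$, which lies in $\La^\gamma_\loc$ by (P3). By Lemma \ref{lm:compare}, $g=r^\kappa\Psi$ satisfies $L_1g+Vg\in\La^\gamma$ near $r_0$. We normalize $g(r_0)=1$, and apply \eqref{eq:makeh} and Lemma \ref{lm:correct} with $d=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:Lp}}

\begin{lm}\label{lm:1D}
Let $1\le p\le\infty$ and $\al=2s-1/p>0$, and let $V,f\in L^p$ near $r_0$. Then \eqref{eq:1D} has solutions $u,v$ of class $\La^\al$ near $r_0$. These functions (if $\al\le1$) or their derivatives (if $\al>1$) have the modulus of continuity $C\varpi$.
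\end{lm}

\begin{proof}
Let $I$ be an interval of length $\delta$ centered at $r_0$. Since $\al>0$, we have $\|k\|_{L^{p'}(-\delta,\delta)}\to0$ as $\delta\to0$. So $g\mapsto k*(1_IVg)$ has norm at most $1/4$ on $L^\infty(I)$ for small $\delta$. We solve
$$u=1-k*(1_IVu),\qquad v=k*\bigl(1_I(r^\kappa f-Vv)\bigr)$$
on $I$ by Neumann series, and use the same formulas to define $u$ and $v$ on $\R$. They solve \eqref{eq:1D} on $I$, and $|u-1|\le1/3$ there. They lie in $B^{2s}_{p,\loc}\subset\La_\loc^\al$ by (P2). The modulus of continuity follows from \eqref{eq:kmod} and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
Lemma \ref{lm:1D} and Theorem \ref{thm:factor} give (I). They also give (II), because $w\in C^1$ in all cases and $w\in C^2$ if $\al>1$.

For (III), Theorem \ref{thm:factor}(II) and a partition of unity show that $R\mapsto(\zeta\psi)\circ R\in\La^\al$ is analytic near the identity. The spherical Laplacian $\Delta_\Sph$ acts on this map as the Casimir operator of $SO(N)$, which has order two and analytic coefficients. Cauchy's estimates therefore give
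$$\|\zeta\Delta_\Sph^n\psi\|_{\La^\al}\le C^{2n+1}(2n)!,\qquad n\ge0.$$
The projection onto degree $l$ is an average of rotations against a multiple of a character, so its norm on $\La^\al$ grows at most polynomially in $l$. Since $-\Delta_\Sph\psi_l=l(l+N-2)\psi_l$, we get $\|\zeta\psi_l\|_{\La^\al}\le Cl^C(2Cn/l)^{2n}$ for $l,n\ge1$. For large $l$, choose $n=\lfloor l/(4C)\rfloor$.
\end{proof}

\section{Proof of Theorem \ref{thm:range}}

In this section $\sigma=1-2s$.

\subsection{Proof of statement (I)}

Let $d\in\{1,N\}$ and $\al\in\cA_d(V,r_0)$. It suffices to find a solution in dimension $d$ which does not vanish at $x_0$. Indeed, this solution is of class $\La^\al$ by assumption. Theorem \ref{thm:factor}(III) then provides $u$, and Theorem \ref{thm:factor}(I) with $v=0$ gives $\al\in\cA_1\cap\cA_N$. If $2sp>1$, such a solution exists by Lemma \ref{lm:1D} and Theorem \ref{thm:factor}(III).

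Now let $2sp=1$ and $s<1/2$. By scaling, we take $r_0=1$. We set
\begin{align*}
&t=r-1,&&U(t)=V(r),&&G=k,&&g_0=1&&\text{if }d=1,\\
&t=\log r,&&U(t)=r^{2s}V(r),&&G=G_{N/2-1},&&g_0=e^{(N/2-s)t}&&\text{if }d=N.
\end{align*}
In both cases $g_0$ corresponds to the constant function $1$ on $\R^d$. Fix $0<\beta<\min\{\al,1\}$ and $1/\sigma<q<\infty$. Set $U=0$ outside a small interval around $0$, so that $\delta=\|U\|_{L^p}$ is as small as we please. By \eqref{eq:G} and the Hardy--Littlewood--Sobolev inequality, $g\mapsto G*(Ug)$ has norm $O(\delta)$ on $L^q(-1,1)$. So
$$g=g_0-G*(Ug)$$
has a solution in $L^q(-1,1)$, which is not identically zero. Extended by the same formula, it yields a solution near $x_0$; for $d=N$ we use Proposition \ref{prop:mellin}. Hence $g$ is of class $\La^\al$ near $0$.

Suppose that $g(0)=0$. Let $M_n(g)$ be the $L^q$ mean of $g$ over $A_n=\{2^{-n-1}\le|t|<2^{-n}\}$. Then $\|g\|_*=\sup_{n\ge0}2^{n\beta}M_n(g)$ is finite, and $\int_{A_i}|Ug|\le C\delta2^{-i\sigma}M_i(g)$. In particular, $c=1-\int GUg$ is finite, and
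$$g=cg_0-Tg,\qquad Tg(t)=\int\bigl(G(t-t')-g_0(t)G(t')\bigr)U(t')g(t')\dd t' .$$
Let $t\in A_n$ and $t'\in A_i$. By \eqref{eq:G}, the kernel in parentheses is $O(|t||t'|^{-1-\sigma})$ for $i\le n-2$, and $O(|t'|^{-\sigma})$ for $i\ge n+2$. For $|i-n|\le1$ we use the Hardy--Littlewood--Sobolev inequality. This gives
$$M_n(Tg)\le C\delta\sum_{i\ge0}\min\{1,2^{i-n}\}M_i(g),\qquad\text{so that}\qquad\|Tg\|_*\le C_\beta\delta\|g\|_* .$$
Since $\|g_0\|_*=\infty$, we must have $c=0$. For $C_\beta\delta<1$ it follows that $g=0$ on $(-1,1)$, a contradiction. \qed

\subsection{The potential for statement (II)}

From now on $s\le1/2$. Put $c_0=k(1)-k(2)>0$, so that $k(t)-k(2t)=c_0t^{-\sigma}$ for $t>0$. All indices below are at least $j_0$, where $j_0$ is large. Let
$$t_j=e^{-j^3},\qquad\rho_j=t_{j+1}/t_j,\qquad I_j=[t_j-t_{j+1},t_j+t_{j+1}].$$
Then $\log(1/\rho_j)\sim3j^2$, $t_{j+1}=t_j^{1+o(1)}$ and $\rho_{j+1}=\rho_j^{1+o(1)}$.

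Let $\nu_j$ be the probability density on $I_j$ proportional to $(t_{j+1}^2-(t-t_j)^2)^{-s}$. This is the equilibrium distribution of $I_j$ for the kernel $k$; see \cite[Chapter II]{Landkof}. That is, $k*\nu_j$ equals a constant $a_j$ on $I_j$. One has $a_j=ct_{j+1}^{-\sigma}$ with $c>0$ if $s<1/2$, and $a_j=\pi^{-1}\log(2/t_{j+1})$ if $s=1/2$.

For real parameters $\mu=(\mu_j)$ with $|\mu_j|\le\rho_j^{1/2}$, we define
\begin{equation}\label{eq:U}
b_j=a_j+k(2t_j)-2k(t_j)+\mu_jt_j^{-\sigma},\qquad U(t)=-\sum_j\frac{\nu_j(|t|)}{b_j},\qquad V(r)=r^{-2s}U(\log r).
\end{equation}
If $s<1/2$, then $b_j/a_j\to1$, so $\|\nu_j/b_j\|_{L^p}\le Ct_{j+1}^{1/p-2s}$ for $1\le p<1/s$. If $s=1/2$, then $b_j=\pi^{-1}\log(1/\rho_j)+\mu_j\asymp j^2$. Hence $V\le0$ has the integrability claimed in the theorem. In both cases,
\begin{equation}\label{eq:bsize}
t_j^\sigma b_j\ge cj^2,\qquad t_j^{2\sigma}b_j\le Cj^2 .
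\end{equation}
Away from $r=1$, we have $V\in L^p_\loc$ for all $p<1/s$. All solutions are therefore continuous there, by Theorem \ref{thm:Lp}.

For $q\in C(I_j)$, write $\langle q\rangle=\int q\nu_j$ and $T_jq=k*(q\nu_j)|_{I_j}$. Then $T_j1=a_j$ and $\langle T_jq\rangle=a_j\langle q\rangle$.

\begin{lm}\label{lm:well}
The operator $t_j^\sigma(b_j-T_j)$ is invertible on $\{q\in C(I_j):\langle q\rangle=0\}$. The inverse is bounded uniformly in $j$ and $\mu$.
\end{lm}

\begin{proof}
Rescale $I_j$ to $[-1,1]$. If $s=1/2$, then $T_j$ becomes a fixed bounded operator on the functions of mean zero, and $b_j\to\infty$.

If $s<1/2$, then $T_j/a_j$ becomes a fixed operator $T$. It is compact, since it maps into a H\"older space by \eqref{eq:kmod}. Its kernel is positive and $T1=1$, so its only fixed points are the constants. By the Fredholm alternative, $1-T$ is invertible on the functions of mean zero. It remains to use $b_j/a_j\to1$ and $t_j^\sigma a_j\to\infty$.
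\end{proof}

\subsection{Proof of statement (II.A)}

This statement holds for every choice of $\mu$. The constants in this subsection may depend on the solution.

Given a solution $\Psi Y_l$, we cut it off radially and write $\Psi=r^{s-N/2}g(\log r)$. By Proposition \ref{prop:mellin}, $\Theta_m(D)g+Ug$ is smooth near $0$. A solution on the line leads to the same conclusion with $m=1/2$, after we cut it off and pass to $\R^3$ as in Lemma \ref{lm:compare}. By ellipticity, $g\in B_1^{2s}$ near $0$, and then $L_1g+Ug\in B_1^2$ near $0$ by \eqref{eq:stirling}. Let $J$ be a small symmetric interval whose endpoints lie outside the wells. By (P2),
$$H=g+k*(1_JUg)$$
belongs to $B_1^{2+2s}$ near $0$, so it is Lipschitz there. Since $U$ is even, we may assume that $g$ and $H$ are both even or both odd.

Put $q_j=g|_{I_j}/b_j$, $n_j=\int|q_j|\nu_j$ and $\Sigma_j=\sum_{i\ge j}n_i$. Here and below, only the wells in $J$ are counted. The sums $\Sigma_j$ are finite because $Ug$ is integrable. We have
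\begin{equation}\label{eq:rep}
g(t)=H(t)+\sum_i\int\bigl(k(t-t')\pm k(t+t')\bigr)q_i(t')\nu_i(t')\dd t' .
\end{equation}

\emph{Step 1: the equation in one well.} Define
$$A_j=H(0)+2\sum_{i<j}\int kq_i\nu_i,\qquad Z_j=\sum_{i\ge j}\langle q_i\rangle,\qquad e_j=t_j^{1+\sigma}+\sum_{i<j}\Bigl(\frac{t_j}{t_i}\Bigr)^{1+\sigma}n_i+\rho_j^{1/2}\Sigma_j .$$
Let $t\in I_j$ and $t'\in I_i$. For $i<j$, we have $k(t\pm t')=k(t')+O(t_jt_i^{-1-\sigma})$. For $i>j$, we have $k(t\pm t')=k(t_j)+O(\rho_jt_j^{-\sigma})$. For $i=j$, we have $k(t+t')=k(2t_j)+O(\rho_jt_j^{-\sigma})$. So for large $j$, equation \eqref{eq:rep} reads on $I_j$
\begin{equation}\label{eq:onewell}
(b_j-T_j)q_j=O(t_j^{-\sigma}e_j)+\begin{cases}A_j+k(2t_j)\langle q_j\rangle+2k(t_j)Z_{j+1},&g\text{ even},\\ -k(2t_j)\langle q_j\rangle,&g\text{ odd}.\end{cases}
\end{equation}
By Lemma \ref{lm:well}, $\|q_j-\langle q_j\rangle\|_\infty\le Ce_j$. Next we take the mean of \eqref{eq:onewell} and insert \eqref{eq:U}. In the odd case this gives $2c_0\langle q_j\rangle=O(e_j)$. In the even case it gives
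$$A_j+2k(t_j)Z_j=O(t_j^{-\sigma}e_j).$$
Since $A_{j+1}-A_j=2k(t_j)\langle q_j\rangle+O(t_j^{-\sigma}e_j)$, we also have
$$A_{j+1}+2k(t_j)Z_{j+1}=O(t_j^{-\sigma}e_j).$$
We subtract the second relation, with index $j-1$, from the first. As $k(t_j)-k(t_{j-1})\ge c_0t_j^{-\sigma}$, we get $|Z_j|\le C(e_j+\rho_{j-1}^\sigma e_{j-1})$. Now $\langle q_j\rangle=Z_j-Z_{j+1}$, so for both parities
\begin{equation}\label{eq:qe}
\|q_j\|_\infty\le C\bigl(\rho_{j-1}^\sigma e_{j-1}+e_j+e_{j+1}\bigr).
\end{equation}

\emph{Step 2: decay.} Given $0<\al<s$, choose $\al<\beta<1/2$ and put $\tau=\sigma+\beta$. For large $j$ we have $\rho_{j-2}^{1-\beta}\le\rho_{j-1}^\beta$, and hence $t_{j-1}/t_i\le(t_j/t_i)^\beta$ for all $i\le j-2$. Therefore \eqref{eq:qe} implies
\begin{equation}\label{eq:qrec}
n_j\le\|q_j\|_\infty\le C\Bigl(t_j^\tau+\sum_{i<j}(t_j/t_i)^\tau n_i+\rho_{j-1}^{1/2}\Sigma_j\Bigr).
\end{equation}
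Sum this over all indices from $j$ on. The terms containing some $n_i$ with $i\ge j$ add up to $o(1)\Sigma_j$, and they can be absorbed on the left. Thus, for large $j$,
$$t_j^{-\tau}\Sigma_j\le C\Bigl(1+\sum_{i<j}t_i^{-\tau}\Sigma_i\Bigr).$$
By induction, $t_j^{-\tau}\Sigma_j\le C'(1+C)^j=t_j^{-o(1)}$. Returning to \eqref{eq:qrec}, we find $\|q_j\|_\infty\le t_j^{\tau-o(1)}$.

\medskip
\emph{Step 3: H\"older continuity.} Write $\al=2s-1/p$, so that $p<1/s$. By \eqref{eq:kmod}, the $\al$-H\"older seminorm near $0$ of the $i$th term in \eqref{eq:rep} is at most
$$C\|q_i\nu_i\|_{L^p}\le C\|q_i\|_\infty\,t_{i+1}^{-\sigma-\al}\le t_i^{\beta-\al-o(1)} .$$
These bounds are summable, so $g$ is of class $\La^\al$ near $0$. \qed

\subsection{Tuning infinitely many zero modes}

\begin{lm}\label{lm:modes}
If $j_0$ is large, then $\mu$ can be chosen so that the following holds. For each $j\ge j_0$ there are an integer $l_j\ge1$ and a real odd function $g_j$ with $g_j=-G_{m_j}*(Ug_j)$, where $m_j=l_j+N/2-1$, and
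$$\int|Ug_j|\le Cj,\qquad\int|U|g_j^2\le Cj^2,\qquad\|g_j\|_{L^\infty(I_j)}\ge cj^2 .$$
\end{lm}

\begin{proof}
For $t,t'>0$, let $G_m^-(t,t')=G_m(t-t')-G_m(t+t')\ge0$. We look for $g$ with $g=t_i^\sigma b_iy_i$ on $I_i$. The unknown $y=(y_i)$ is a sequence of real functions $y_i\in C(I_i)$, with the norm $\|y\|=\sum_ii\|y_i\|_\infty$. Put
$$P_{in}z=t_n^\sigma\int G_m^-(\cdot,t')z(t')\nu_n(t')\dd t'\,\Big|_{I_i},\qquad D_i=t_i^\sigma b_i-P_{ii}.$$
The equation $g=-G_m*(Ug)$ becomes
\begin{equation}\label{eq:system}
D_iy_i=\sum_{n\ne i}P_{in}y_n\qquad\text{for all }i;
\end{equation}
off the wells, it serves as the definition of $g$. By the first bound in \eqref{eq:G}, uniformly in $m$,
\begin{equation}\label{eq:offdiag}
\|P_{in}\|\le C\min\{t_i/t_n,t_n/t_i\},\qquad i\ne n .
\end{equation}

\emph{Step 1: the diagonal terms.} By Fourier inversion,
$$k(t-t')-k(t+t')-G_m^-(t,t')=\frac2\pi\int_0^\infty\Bigl(\xi^{-2s}-\frac1{\Theta_m(\xi)}\Bigr)\sin(t\xi)\sin(t'\xi)\dd\xi .$$
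Let $t,t'\in I_i$ and $m\ge1$. By \eqref{eq:stirling}, replacing $\Theta_m$ with $(m^2+\xi^2)^s$ causes an error of at most $Ct_i\int_0^\infty\xi(1+\xi^2)^{-1-s}\dd\xi=O(\rho_i)$. We then rescale $\xi$ by $t_i$. Note that $t/t_i$ and $t'/t_i$ are $1+O(\rho_i)$, and that $\int_0^\infty\xi(\xi^{-2s}-(M^2+\xi^2)^{-s})\dd\xi=CM^{2-2s}$. For $mt_i$ in a bounded set, we obtain
\begin{equation}\label{eq:Gdiag}
G_m^-(t,t')=k(t-t')-k(2t_i)-t_i^{-\sigma}\bigl(\vartheta(mt_i)+O(\rho_i)\bigr),
\end{equation}
where
$$\vartheta(M)=\frac2\pi\int_0^\infty\bigl(\xi^{-2s}-(M^2+\xi^2)^{-s}\bigr)\sin^2\xi\dd\xi .$$
Together with \eqref{eq:U}, this gives
\begin{equation}\label{eq:D}
D_iz=t_i^\sigma(b_i-T_i)(z-\langle z\rangle)+\bigl(\mu_i-2c_0+\vartheta(mt_i)\bigr)\langle z\rangle+O(\rho_i\|z\|_\infty).
\end{equation}
The function $\vartheta$ is smooth on $\R_+$. It increases from $0$ to $\infty$, because $2s\le1$. Let $\vartheta(M_*)=2c_0$, and choose $l_j$ with $|m_j-M_*/t_j|\le1$. Then $\vartheta(m_jt_j)=2c_0+O(t_j)$.

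\medskip
\emph{Step 2: the other wells are not resonant.} Fix $j$ and take $m=m_j$. We claim that $D_i^{-1}$ is bounded for $i\ne j$, uniformly in $i$, $j$ and $\mu$. For $i>j$, the number $m_jt_i$ is small, so the claim follows from \eqref{eq:D} and Lemma \ref{lm:well}.

Let $i<j$ and fix $M\ge1$. If $j_0$ is large, then $m_j\ge m'=M/t_i$. By the monotonicity of $G_m$ and the second bound in \eqref{eq:G}, on $I_i\times I_i$ we have
$$0\le G_{m_j}^-(t,t')\le G_{m'}(t-t')\le G^-_{m'}(t,t')+C_1t_i^{-\sigma},$$
with $C_1$ independent of $M$. Choose $M$ with $\vartheta(M)\ge2c_0+C_1+2$. Then \eqref{eq:Gdiag} and \eqref{eq:U} give $\|P_{ii}\|\le t_i^\sigma b_i-1$ for large $j_0$. Hence $\|D_i^{-1}\|\le1$.

\medskip
\emph{Step 3: choice of $\mu$.} We impose $\langle y_j\rangle=1$, and first solve all of \eqref{eq:system} except the mean of the $j$th equation. For this, we invert $D_i$ for $i\ne j$, and we apply Lemma \ref{lm:well} and \eqref{eq:D} to the mean zero part of the $j$th equation. The problem takes the form $y=\mathbf 1_j+\mathcal Ry$, where $\mathbf 1_j$ equals $1$ on $I_j$ and $0$ on the other wells. By \eqref{eq:offdiag} and \eqref{eq:D}, $\|\mathcal R\|\le1/2$ for large $j_0$. So there is a unique solution, and $\|y\|\le2j$. It depends continuously on $\mu\in\ell^\infty$, by the resolvent identity.

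By \eqref{eq:offdiag} and \eqref{eq:D}, the remaining scalar equation has the form $\mu_j=\Xi_j(\mu)$. Here $\Xi_j$ is real and continuous, and
$$|\Xi_j(\mu)|\le Cj\rho_{j-1}\le\rho_j^{1/2}.$$
The set $\prod_j[-\rho_j^{1/2},\rho_j^{1/2}]$ is convex and compact in $\ell^\infty$, and $(\Xi_j)$ maps it continuously into itself. Schauder's fixed point theorem gives one $\mu$ for which \eqref{eq:system} is solved for all $j$.

Finally, \eqref{eq:bsize} yields
$$\int|Ug_j|\le2\sum_i\|y_i\|_\infty\le Cj,\qquad\int|U|g_j^2\le2\sum_it_i^{2\sigma}b_i\|y_i\|_\infty^2\le Cj^2,$$
and $\int g_j\nu_j=t_j^\sigma b_j\ge cj^2$.
\end{proof}

\subsection{Proof of statement (II.B)}

Fix $\mu$ as in Lemma \ref{lm:modes}. Let $X$ be the space of solutions $\psi\in H^s(\R^N)$ of $L\psi+V\psi=0$ on $\R^N$. It is a Banach space with the norm $\|\psi\|_{H^s}+\|V\psi\|_{L^1}$. Given $x_0\in\Sph^{N-1}$, take the zonal harmonic with $Y_{l_j}(x_0)=\|Y_{l_j}\|_\infty=1$, and put
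$$\psi_j=r^{s-N/2}g_j(\log r)Y_{l_j}(\omega).$$
By Proposition \ref{prop:mellin}, $\psi_j$ is the Riesz potential of $-V\psi_j$, so it is a solution on $\R^N$. It is continuous by (II.A) and Theorem \ref{thm:Lp}.

The function $V\psi_j$ is supported in a fixed ball. It has integral zero and $L^1$ norm $O(j)$. Hence $|\psi_j(x)|\le Cj|x|^{2s-N-1}$ outside a larger fixed ball. By mollification,
$$\|(-\Delta)^{s/2}\psi_j\|_{L^2}^2=\int|V||\psi_j|^2\le Cj^2 .$$
With Sobolev's inequality, these bounds give $\|\psi_j\|_X\le Cj$. However, for each $n$ we have $\|\psi_j\|_{L^\infty(B(x_0,1/n))}\ge cj^2$ once $j$ is large.

It follows that the closed, convex and symmetric set $\{\psi\in X:\|\psi\|_{L^\infty(B(x_0,1/n))}\le n\}$ contains no ball around $0$. It therefore has empty interior. Let $n$ run through the positive integers, and let $x_0$ run through a countable dense subset of the sphere. By Baire's theorem, some $\psi\in X$ belongs to none of these sets. This proves (II.B) and completes the proof of Theorem \ref{thm:range}. \qed

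\appendix

\section{Proof of Lemma \ref{lm:duality}}\label{app:duality}

We may assume that $\psi$ is real. For smooth $\psi$ and smooth convex $\Phi$, one has $L\Phi(\psi)\le\Phi'(\psi)L\psi$. Mollifying $\psi$, and then letting $\Phi$ approximate $(\cdot-n)_+$, we obtain Kato's inequality
$$L(\psi-n)_+\le1_{\{\psi\ge n\}}|L\psi|,\qquad n>0,$$
in the sense of distributions. The difference of the two sides is a positive measure. Testing with cutoffs $\zeta(\cdot/R)$ and letting $R\to\infty$, we see that its mass is $\int_{\{\psi\ge n\}}|L\psi|$. So $L(\psi-n)_+$ is a finite measure, whose total variation tends to zero as $n\to\infty$. The same applies to $-\psi$. Hence the truncations $\psi_n=\max\{-n,\min\{\psi,n\}\}$ satisfy $L\psi_n\to L\psi$ in total variation.

For a mollification of $\psi_n$, the claimed identity is the definition of $Lg$. It passes to $\psi_n$, because $\psi_n$ is bounded and $g$ is uniformly continuous. Finally we let $n\to\infty$, using $|\psi_nLg|\le|\psi Lg|\in L^1$. \qed

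\section{Proof of Proposition \ref{prop:optimal}}

If $\varpi(\delta)=\delta$, the claim is clear, since a function with modulus $o(\delta)$ is locally constant. Otherwise we may assume $\tilde\varpi(\delta)\ge\delta$.

Let $V=0$, $u=1$ and $r_0=2$. For $f\in L^p(1,3)$, put $v=k*(r^\kappa f)$. Let $\al\le1$. By \eqref{eq:kmod}, the functional $f\mapsto v(2+\delta)-v(2)$ has norm comparable to $\varpi(\delta)$. The uniform boundedness principle gives an $f$ for which $|v(2+\delta)-v(2)|/\tilde\varpi(\delta)$ is unbounded as $\delta\to0$.

Let $\psi$ be the convolution of $f(|x|)$ with a fundamental solution of $L_N$. By Theorem \ref{thm:factor}, $|x|^\kappa\psi-v(|x|)$ is of class $C^1$ near the sphere $|x|=2$. So $\psi$ does not have the modulus $C\tilde\varpi$ there. For $\al>1$, the same argument applies to $v'$ and $\nabla\psi$, since the difference is then of class $C^2$. \qed

\end{document}
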